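\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\qe}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fR}{\mathfrak R}

\begin{document}

\title[A short proof of the bilinear identities]{Quantum Krichever curve, truncated characters,\\ and a short proof of the bilinear identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three bilinear identities of Grekov and Nekrasov for crossed and folded instantons are derived from one recursion, the removal of the first row of a partition. The recursion splits a first order factor off a truncation of the quantum Krichever curve. The same factor lowers the truncation level of the proposed solution, and at level $-1$ that solution is zero. No involution, case distinction, or gauge origami is needed. The noncommutative Jacobi identity follows from the same recursion.
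\end{abstract}

\maketitle

\section{Elliptic Calogero-Moser system}

Let $\qe=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and let $\hbar,n\in\BC$, $\nu=\hbar n$. The elliptic Calogero-Moser system describes $N$ particles on the torus $\BC/(\BZ+\tau\BZ)$, with pair potential $n(n-1)\wp(z_i-z_j)$. In the classical limit at fixed $\nu$, Krichever's spectral curve \cite{Kr} can be written as
\begin{equation}\label{curve}
\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l+1)}2}\,\cY\bigl(w-\nu(l+1)\bigr)\,e^{2\pi i l u}=0,
\end{equation}
where $\cY$ is a polynomial of degree $N$, see \cite{DP} and \cite[\S2]{GN1}.

\section{Quantum Krichever curve}

Replacing $e^{2\pi iu}$ in \eqref{curve} by a shift of $w$ gives the difference operator
\begin{equation}\label{qcurve}
\hat\fR=\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l+1)}2}\,\cY\bigl(w-\nu(l+1)\bigr)\,e^{-\hbar l\partial_w}.
\end{equation}
Grekov and Nekrasov \cite{GN1} found solutions of $\hat\fR\Psi=0$ and of the transposed equation, together with an analogue of the quantum Wronskian relation between them. These three statements are the equations \eqref{main} below. The purpose of this note is to give them a simpler proof.

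\section{$T$-$Q$ equation}

The model for the argument is Baxter's equation for the periodic Toda chain. Put $\mathsf Y(w)=Q(w)/Q(w-\hbar)$ and $T(w)=\mathsf Y(w+\hbar)+\kappa/\mathsf Y(w)$, with $\kappa$ a constant. Then
\begin{equation}
e^{\hbar\partial_w}-T(w)+\kappa e^{-\hbar\partial_w}
=\Bigl(1-\frac{\kappa}{\mathsf Y(w)}e^{-\hbar\partial_w}\Bigr)\Bigl(e^{\hbar\partial_w}-\mathsf Y(w+\hbar)\Bigr).
\end{equation}
The left side annihilates $Q$ because its right factor does. We shall treat \eqref{qcurve} in the same way, one right factor at a time.

\section{Partitions, corners, and contents}

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots\ge0)$ has size $|\lambda|=\sum_i\lambda_i$ and $\ell(\lambda)$ nonzero parts. Its boxes are the pairs $\square=(i,j)$ with $1\le j\le\lambda_i$. Let $\Gamma^+_\lambda$ be the set of boxes that can be added to $\lambda$, and $\Gamma^-_\lambda$ the set of those that can be removed. For any invertible commuting quantities $\varphi(i,j)$ and any $r\ge\ell(\lambda)$,
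\begin{equation}\label{rows}
\frac{\prod_{(i,j)\in\Gamma^+_\lambda}\varphi(i-1,j-1)}{\prod_{(i,j)\in\Gamma^-_\lambda}\varphi(i,j)}
=\varphi(r,0)\prod_{i=1}^{r}\frac{\varphi(i-1,\lambda_i)}{\varphi(i,\lambda_i)}.
\end{equation}
Indeed, on the right the denominator $\varphi(i,\lambda_i)$ cancels the next numerator $\varphi(i,\lambda_{i+1})$ whenever $\lambda_i=\lambda_{i+1}$, and the surviving factors are those on the left. In \cite{GN1} this cancellation is the definition of $\Gamma^\pm_\lambda$.

Set
\begin{equation}
\ve_1=\hbar,\qquad \ve_3=-\hbar n,\qquad \ve_4=\hbar(n-1),\qquad\text{so that}\quad \ve_1+\ve_3+\ve_4=0.
\end{equation}
The three contents of $\square=(i,j)$ are
\begin{equation}
\begin{gathered}
\xi_\square=(i-1)\ve_1+(j-1)\ve_4,\qquad
\upsilon_\square=(i-1)\ve_3+(j-1)\ve_4,\\
\zeta_\square=(i-1)\ve_1+(j-1)\ve_3.
\end{gathered}
\end{equation}

\section{$Q$-functions and $\cX,\cY,\cZ$-characters}

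Let $Q(w)$ be any meromorphic function, not identically zero, and put
\begin{equation}
\mathsf X(w)=\frac{Q(w)}{Q(w-\ve_3)},\qquad
\mathsf Y(w)=\frac{Q(w)}{Q(w-\ve_1)},\qquad
\mathsf Z(w)=\frac{Q(w)}{Q(w-\ve_4)}.
\end{equation}
The crossed instanton character is
\begin{equation}\label{Ychar}
\cY(w)=\sum_\lambda\qe^{|\lambda|}\,
\frac{\prod_{\square\in\Gamma^+_\lambda}\mathsf Y(w+\ve_1+\upsilon_\square)}{\prod_{\square\in\Gamma^-_\lambda}\mathsf Y(w+\upsilon_\square)}.
\end{equation}
The folded instanton characters $\cX$ and $\cZ$ are given by the same formula, with $(\mathsf Y,\ve_1,\upsilon)$ replaced by $(\mathsf X,\ve_3,\xi)$ and by $(\mathsf Z,\ve_4,\zeta)$, respectively. In gauge theory $Q$ obeys Bethe equations and a growth condition which make $\cY$ a polynomial of degree $N$ \cite{N,GN1}. We use neither of them.

One formula covers all three characters. For an ordering $(a,b,c)$ of $(\ve_1,\ve_3,\ve_4)$ put $f_a(w)=Q(w+a)/Q(w)$ and
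\begin{equation}\label{T}
\begin{gathered}
T_a(w)=\sum_\lambda\qe^{|\lambda|}W^{abc}_\lambda(w),\\
W^{abc}_\lambda(w)=\frac{\prod_{(i,j)\in\Gamma^+_\lambda}f_a\bigl(w+(i-1)b+(j-1)c\bigr)}{\prod_{(i,j)\in\Gamma^-_\lambda}f_a(w+ib+jc)}.
\end{gathered}
\end{equation}
Transposing $\lambda$ exchanges $b$ and $c$, so $T_a$ does not depend on their order. Since $a+b+c=0$, comparison with \eqref{Ychar} gives
\begin{equation}
\cY=T_{\ve_1},\qquad \cX=T_{\ve_3},\qquad \cZ=T_{\ve_4}.
\end{equation}

\section{Bilinear equations}

The main theorem of \cite{GN1} is the following. \emph{For all $\hbar$, $n$ and $Q$ as above,}
\begin{equation}\label{main}
\begin{aligned}
&\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l+1)}2}\,\cY\bigl(w-\hbar n(l+1)\bigr)\,\cX(w-\hbar l)=0,\\
&\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l+1)}2}\,\cY\bigl(w+\hbar(n-1)(l+1)\bigr)\,\cZ(w-\hbar l)=0,\\
&\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l+1)}2}\,\cX\bigl(w+\hbar(n-1)(l+1)\bigr)\,\cZ(w+\hbar nl)=0.
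\end{aligned}
\end{equation}
The first equation says that $\hat\fR\cX=0$. After the substitutions $l\mapsto-l-1$ and $w\mapsto w-\nu$, the second says that the transpose of $\hat\fR$ annihilates $\cZ(w+\hbar-\nu)$. The third is the Wronskian-type relation.

We read \eqref{main} as identities of power series in $\qe$: each coefficient is a finite sum, and it vanishes for every $Q$. One may therefore substitute for $Q$ a power series in $\qe$ with nonzero constant term. The equations also hold for a numerical $\qe$ whenever the series over $l$ and the two partitions converges absolutely.

The three equations are the cases $(a,b,c)=(\ve_1,\ve_3,\ve_4)$, $(\ve_1,\ve_4,\ve_3)$ and $(\ve_3,\ve_4,\ve_1)$ of
\begin{equation}\label{one}
\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l+1)}2}\,T_a\bigl(w+(l+1)b\bigr)\,T_b(w-la)=0,
\end{equation}
which is proved in Appendix A.

\section{Discussion: involution and factorization}

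The proofs of \eqref{main} known to us rest on one sign-reversing involution of the triples $(\lambda,\mu,l)$. It has two branches, selected by comparing $\mu_1+l$ with $\lambda_1$. Each branch removes the first row of one partition, changes its length, and attaches it to the other. One has to verify that this map is well defined, that it is an involution, and that it preserves weights. In \cite[Appendix A]{GN1} the weights are compared through gauge origami characters. In \cite[\S2.3]{GN2} their ratio is computed directly, in a more abstract setting.

The first row is also the key here, but we only ever remove it from a single partition. The resulting recursion says that a first order operator $M_m$ lowers the truncation level of the solution, $M_mG_m=G_{m-1}$, and raises that of the curve, $L_{m-1}M_m=L_m$. The cancellation that the involution arranges term by term becomes the associativity
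\[
(L_{m-1}M_m)\,G_m=L_{m-1}\,(M_mG_m).
\]
This also proves more than \eqref{main}, namely an exact identity $L_mG_m=0$ at every level $m$.

Factorization of the quantum curve is itself not new. An infinite product for it, the noncommutative Jacobi identity, was proved in \cite{GN2} by the boson-fermion correspondence, separately from the bilinear identity. Zenkevich \cite{Ze} extended it to $qq$-characters using $R$-matrices. Grekov \cite{G} used such a product to obtain Krichever's Lax matrix, and expressed its eigenvector through folded instantons. We do not use the product formula. It is instead a corollary of our recursion, see Appendix B.

Building a generating operator for transfer matrices one first order factor at a time is the standard technique of B\"acklund flows in the nested Bethe ansatz \cite{KLWZ}, \cite[\S4]{KSZ}, and we borrow it. What we have not found in the literature is the $l$-dependent truncation \eqref{LM}, which makes this technique apply directly to \eqref{qcurve}.

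\section{Appendix A. Derivation of the bilinear equations}

Fix $(a,b,c)$. The function
\begin{equation}\label{g}
g(w)=\frac{Q(w+a)\,Q(w+b)}{Q(w)\,Q(w+a+b)}=\frac{f_a(w)}{f_a(w+b)}=\frac{f_b(w)}{f_b(w+a)}
\end{equation}
is symmetric in $a$ and $b$. By \eqref{rows}, for any $r\ge\ell(\lambda)$,
\begin{equation}\label{W}
W^{abc}_\lambda(w)=f_a(w+rb)\prod_{i=1}^r g\bigl(w+(i-1)b+\lambda_ic\bigr).
\end{equation}

For $m\in\BZ$, truncate $T_a$ and $T_b$ by bounding the first row:
\begin{equation}
F_m=\sum_{\lambda_1\le m}\qe^{|\lambda|}W^{abc}_\lambda,\qquad
G_m=\sum_{\lambda_1\le m}\qe^{|\lambda|}W^{bac}_\lambda .
\end{equation}
Both vanish for $m<0$. A partition with $\lambda_1=m\ge0$ is a row of length $m$ followed by any partition $\mu$ with $\mu_1\le m$, and \eqref{W} gives $W^{abc}_\lambda(w)=g(w+mc)\,W^{abc}_\mu(w+b)$. Hence, for all $m\in\BZ$,
\begin{align}
F_m(w)-F_{m-1}(w)&=\qe^m g(w+mc)\,F_m(w+b),\label{recF}\\
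G_m(w)-G_{m-1}(w)&=\qe^m g(w+mc)\,G_m(w+a).\label{recG}
\end{align}
The second line is the first with $a$ and $b$ exchanged.

Let $D=e^{a\partial_w}$ be the shift by $a$, and define
\begin{equation}\label{LM}
\begin{aligned}
M_m&=1-\qe^m g(w+mc)\,D,\\
L_m&=\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l+1)}2}\,F_{m+l+1}\bigl(w+(l+1)b\bigr)\,D^{-l}.
\end{aligned}
\end{equation}
Each power of $\qe$ in these operators involves finitely many shifts, so they can be composed and applied to series in $\qe$. Equation \eqref{recG} reads $M_mG_m=G_{m-1}$. Now apply \eqref{recF} to each coefficient of $L_m-L_{m-1}$, write $k=l+1$, and use $b+c=-a$:
\begin{align*}
L_m-L_{m-1}
&=-\sum_{k\in\BZ}(-1)^k\qe^{\frac{k(k+1)}2}F_{m+k}\bigl(w+(k+1)b\bigr)\,\qe^m g(w+mc-ka)\,D^{1-k}\\
&=-L_{m-1}\,\qe^m g(w+mc)\,D .
\end{align*}
In other words,
\begin{equation}\label{recL}
L_m=L_{m-1}M_m .
\end{equation}
Therefore, for every $m\ge0$,
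\begin{equation}\label{zero}
L_mG_m=L_{m-1}M_mG_m=L_{m-1}G_{m-1}=\dots=L_{-1}G_{-1}=0 .
\end{equation}
Up to a fixed order in $\qe$ only finitely many $l$ contribute to $L_mG_m$, and for large $m$ the series $F_{m+l+1}$ and $G_m$ agree with $T_a$ and $T_b$ to that order. So \eqref{zero} becomes \eqref{one} as $m\to\infty$. This proves \eqref{main}. \qed

\section{Appendix B. The product formula and relation to earlier work}

This appendix is not needed for \eqref{main}. It recovers the noncommutative Jacobi identity of \cite{GN2} for the characters \eqref{T}:
\begin{equation}\label{jacobi}
\sum_{l\in\BZ}(-1)^l\qe^{\frac{l(l+1)}2}\,T_a\bigl(w+(l+1)b\bigr)D^{-l}
=\bigl(\cdots K_2K_1\bigr)\,f_a(w+b)\,\bigl(M_0M_1M_2\cdots\bigr),
\end{equation}
where
\[
K_k=1-\qe^k\,\frac{f_a\bigl(w+(k+1)b\bigr)}{f_a(w+kb-a)}\,D^{-1}.
\]

By \eqref{recL}, the left side of \eqref{jacobi} equals $L_{-1}M_0M_1\cdots$. To factor $L_{-1}$, use \eqref{recL} for negative $m$, allowing Laurent series in $\qe$. For $k\ge0$ the sum defining $L_{-k-1}$ runs over $l\ge k$. Since $F_0=f_a$, its first term is
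\[
P_k=(-1)^k\qe^{\frac{k(k+1)}2}f_a\bigl(w+(k+1)b\bigr)D^{-k},
\]
and so $L_{-k-1}P_k^{-1}=1+O(\qe^{k+1})$. For $k\ge1$, the relation $g(w+kb)f_a(w+(k+1)b)=f_a(w+kb)$ gives
\[
P_kM_{-k}=P_k+P_{k-1}=K_kP_{k-1}.
\]
Hence
\[
L_{-1}=L_{-k-1}M_{-k}\cdots M_{-1}=\bigl(L_{-k-1}P_k^{-1}\bigr)K_k\cdots K_1P_0 .
\]
As $P_0=f_a(w+b)$, the limit $k\to\infty$ proves \eqref{jacobi}.

For $Q\equiv1$ one has $F_m=\prod_{j=1}^m(1-\qe^j)^{-1}$ for $m\ge0$. Then \eqref{recL} is the functional equation behind Euler's expansion of $\prod_{j\ge1}(1-z\qe^j)$, and \eqref{jacobi} is the classical triple product identity, cf.\ \cite{An}. In this case \eqref{one} is the vanishing of the odd theta function at the origin.

\end{document}
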